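\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\FRn}{\operatorname{FR}^{\rm nd}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Mo}{\operatorname{Mo}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The number of bifurcating orbits of symmetric potential operators:\\
converses of the Fadell--Rabinowitz theorem}
\author{Claude}
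\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a potential operator with $\Z_2$ or $S^1$ symmetry, the Fadell--Rabinowitz theorem shows that the number of bifurcating orbits grows with the dimension of the kernel. We determine when such growth holds for an arbitrary compact Lie group $G$. An irreducible constituent $U$ of the kernel forces unboundedly many orbits, as its multiplicity increases, if and only if $G/\ker U$ is $p$-toral. For nondegenerate orbits it does so if and only if $G/\ker U$ has the fixed point property on closed discs. The main step is a converse of equivariant Lusternik--Schnirelmann theory: an equivariant map from a large representation sphere to a small one produces an invariant function with few critical orbits.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification.} 58E07, 58E09; 58E05, 57S15, 55M30.

\tableofcontents

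\section{Introduction}\label{sec:intro}

Let a compact Lie group $G$ act orthogonally on a real Hilbert space, and let $\Psi$ be an invariant $C^2$ functional with $\Psi'(0)=0$. Consider
\begin{equation}\label{e:1}
\nabla\Psi(u)=\lambda u
\end{equation}
near $(\lambda^\ast,0)$, where $\lambda^\ast$ is an isolated eigenvalue of $\Psi''(0)$. Assume that its eigenspace $V$ has finite dimension and contains no nonzero fixed vector. By the work of Krasnosel'skii \cite{Kr}, B\"ohme \cite{Bo}, Marino \cite{Mar} and Rabinowitz \cite{Ra}, nontrivial solutions bifurcate from $(\lambda^\ast,0)$. The basic quantitative question is how many.

Fadell and Rabinowitz \cite{FR1,FR2} treated $G=\Z_2$ and $G=S^1$. If $0$ is an isolated solution for $\lambda=\lambda^\ast$, then the numbers $n^-$ and $n^+$ of small nonzero solution orbits on the two sides of $\lambda^\ast$ have sum at least $\dim V$, respectively $\frac12\dim V$. Bartsch and Clapp \cite{BC} proved $n^-+n^+\ge\ell(SV)$ for every $G$, where $\ell$ is a cohomological length; see also \cite{Ba2}. Lu \cite{Lu} extended these estimates to functionals of lower smoothness, which cover quasi-linear elliptic systems.

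Such bounds grow with $\dim V$ only when some Borsuk--Ulam theorem is available. Bartsch \cite{Ba1} showed that even a weak Borsuk--Ulam theorem fails unless $G$ is \emph{$p$-toral}, that is, unless the identity component $G_0$ is a torus and $G/G_0$ is a $p$-group for some prime $p$. This limits the method. It does not decide whether the solutions are there. In this paper we settle that question, both for arbitrary and for nondegenerate solutions. The two answers are different.

({\bf Notations}. A \emph{module} is a finite-dimensional real orthogonal representation. We write $SV$ for the unit sphere of $V$, $S^V$ for its one-point compactification, $kV$ for the sum of $k$ copies, and $X^H$ for the fixed set of a subgroup $H$. An invariant function is \emph{Morse} if its critical set is a finite union of orbits, each nondegenerate in the normal directions. The group acts trivially on all factors $\R^n$. The letter $\zeta$ denotes smooth cut-off functions which equal $1$ near the origin.)

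We work with the reduced problem.

\begin{hypothesis}\label{hyp}
$V\ne0$ is a module with $V^G=0$, and $\mathcal B\subset V$ is a closed ball about $0$. The functions $f_\lambda\in C^2(\mathcal B)$, $|\lambda|<\delta$, are invariant, and $f_\lambda(u)$ and $\nabla f_\lambda(u)$ are continuous in $(\lambda,u)$. Moreover:
\begin{enumerate}
\item[(F1)] $f_\lambda''(0)$ is positive definite for $\lambda<0$ and negative definite for $\lambda>0$;
\item[(F2)] $0$ is the only critical point of $f_0$ in $\mathcal B$.
\end{enumerate}
\end{hypothesis}

This is what the Lyapunov--Schmidt reduction of (\ref{e:1}) gives when $0$ is an isolated solution at $\lambda^\ast$. Up to an affine change of $\lambda$, the reductions in \cite[Theorems 5.12, 6.6]{Lu} give it as well. Our lower bounds therefore hold in those settings.

By (F2) the critical points of $f_\lambda$ tend to $0$ with $\lambda$. Let $n^\pm$ be the lower limit, as $\lambda\to0^\pm$, of the number of nonzero critical orbits of $f_\lambda$. We define four numbers.
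\begin{itemize}
\item $\FR(V)$ is the minimum of $n^-+n^+$ over all families satisfying Hypothesis~\ref{hyp}. It is the best constant in the Fadell--Rabinowitz alternative.
\item $\FRn(V)$ is the same minimum over the families for which $f_\lambda$ is Morse for small $\lambda\ne0$.
\item $\Cr(V)$ is the least number of critical orbits of a smooth invariant function on $SV$.
\item $\Mo(V)$ is the least number of critical orbits of a smooth invariant Morse function on $SV$.
\end{itemize}
We have $\FR\le\Cr$ and $\FRn\le\Mo$ by Lemma~\ref{l:real}. The following is our main result.

\begin{theorem}\label{t:main}
Let $U$ be a nontrivial irreducible module of a compact Lie group $G$, and let $\Gamma=G/\ker U$. Below, $V_0$ ranges over the modules with $V_0^G=0$, and $k\to\infty$.
\begin{enumerate}
\item[\rm (I)] The following are equivalent:
\begin{enumerate}
\item[\rm (a)] $\FR(V_0\oplus kU)\to\infty$ for every $V_0$;
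\item[\rm (b)] $\Cr(V_0\oplus kU)\to\infty$ for every $V_0$;
\item[\rm (c)] $\Gamma$ is $p$-toral for some prime $p$.
\end{enumerate}
\item[\rm (II)] The following are equivalent:
\begin{enumerate}
\item[\rm (a)] $\FRn(V_0\oplus kU)\to\infty$ for every $V_0$;
\item[\rm (b)] $\Mo(V_0\oplus kU)\to\infty$ for every $V_0$;
\item[\rm (c)] every smooth action of $\Gamma$ on a closed disc has a fixed point.
\end{enumerate}
\end{enumerate}
In each part, if {\rm (c)} fails, the sequences in {\rm (a)} and {\rm (b)} are bounded for some $V_0$.
\end{theorem}

By Edmonds and Lee \cite{EL}, (I)(c) says that every smooth action of $\Gamma$ on a Euclidean space has a fixed point. By Oliver's theorem \cite{Ol1,Ol2}, (II)(c) holds if and only if $\Gamma_0$ is a torus and there are subgroups
\begin{equation}\label{e:oliver}
\Gamma_0\subset P\lhd H\lhd\Gamma,\qquad P/\Gamma_0\text{ a $p$-group},\quad H/P\text{ cyclic},\quad \Gamma/H\text{ a $q$-group},
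\end{equation}
for some primes $p$ and $q$.

Thus there are three regimes. For $p$-toral groups, a constituent of large multiplicity always produces many orbits. For $\Z_6$ there are kernels of arbitrarily large dimension from which boundedly many orbits bifurcate, although $\FRn(V)\ge\dim V-1$ (Proposition~\ref{p:linear}). For $A_5$ and $SO(3)$ the number can stay bounded even when all orbits are nondegenerate. All our examples are $C^\infty$ problems of the form (\ref{e:1}).

The bounded examples in (I) come from a general upper bound.

\begin{theorem}\label{t:upper}
There is an absolute constant $C$ with the following property. Let $V$ and $W$ be nonzero modules of a compact Lie group $G$, and suppose that there is a $G$-map $SV\to SW$. Then
\[
\Cr(V\oplus 11W)\le C\,\Mo(W)+\sum_U\Mo(U),
\]
where $U$ runs over the irreducible modules occurring in $V$, each counted once.
\end{theorem}

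The multiplicities in $V$ do not appear on the right. This shows that the genus bound of Lusternik--Schnirelmann theory is stably sharp up to a constant. Fix a module $E$ with $E^G=0$. For $V\ne0$ contained in a multiple of $E$, let $\gamma(V)$ be the least $n$ for which there is a $G$-map $SV\to S(nE)$. The classical minimax argument gives $\Cr(V)\ge\gamma(V)$. Together with Theorem~\ref{t:upper} for $W=\gamma(V)E$, and (\ref{e:sub}) below, this yields
\begin{equation}\label{e:sharp}
\gamma(V)\ \le\ \min_{j\ge0}\Cr(V\oplus jE)\ \le\ C_E\,\gamma(V),
\end{equation}
where $C_E$ depends only on $E$.

For the multiples of a single module, no additional summand is needed, and there is no intermediate rate of growth.

\begin{theorem}\label{t:dich}
Let $U\ne0$ be any module with $U^G=0$. Exactly one of the following alternatives occurs.
\begin{enumerate}
\item[\rm (i)] There is no $G$-map $S((j+1)U)\to S(jU)$ for any $j\ge1$, and $k\le\FR(kU)\le\Cr(kU)\le k\Mo(U)$ for all $k$.
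\item[\rm (ii)] Such a map exists for some $j$, and $\FR(kU)$ and $\Cr(kU)$ are bounded in $k$.
\end{enumerate}
For a finite group $G$, alternative {\rm (i)} holds for all $U$ if and only if $G$ is solvable.
\end{theorem}

Here is the idea of Theorem~\ref{t:upper}. A quadratic form on $SV$ separates the irreducible summands of $V$ by putting them at different levels. We put them at different positions along an auxiliary line, all at the same level. A periodic potential brings the level back between one summand and the next. Each critical point of this potential carries a large critical sphere of $V$. The map $SV\to SW$ lets us choose the potential on $W\times\R$ so that no critical point lies over $0\in W$. Over a nonzero point of $W$ a large sphere can be shrunk to its centre, at the cost of two critical points. The resulting function has boundedly many critical values, and the orbits on each level can be fused.

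The paper is arranged as follows. Section~\ref{sec:pre} collects operations on invariant functions. Section~\ref{sec:few} proves Theorem~\ref{t:upper}, and Section~\ref{sec:morse} constructs the nondegenerate examples. Section~\ref{sec:lower} contains the lower bounds, the proofs of Theorems~\ref{t:main} and \ref{t:dich}, and a comparison with earlier work. Appendix~\ref{app} derives the consequence of the Segal conjecture that we need.

\section{Preliminary materials}\label{sec:pre}

We use the standard facts on smooth actions in \cite{Br}, equivariant triangulation \cite{Il}, and the equivariant Morse--Bott lemma and density of invariant Morse functions \cite{Wa}. In particular, $G$-maps between spheres may be taken smooth.

Let $Y$ be a compact nondegenerate invariant critical manifold of $f$, with tubular projection $\pi$, and let $\varphi$ be an invariant Morse function on $Y$. Adding $\varepsilon\,\varphi\circ\pi$, cut off away from $Y$, replaces $Y$ by the critical orbits of $\varphi$. Their values are those of $f+\varepsilon\varphi$. We call this \emph{resolving} $Y$. Applied to $|v|^2$ on $S(V\oplus W)$, it gives
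\begin{equation}\label{e:sub}
\Mo(V\oplus W)\le\Mo(V)+\Mo(W).
\end{equation}

\begin{lemma}\label{l:real}
If $V\neq0$ and $V^G=0$, then $\FR(V)\le\Cr(V)$ and $\FRn(V)\le\Mo(V)$.
\end{lemma}

\begin{proof}
Let $h$ be a smooth invariant function on $SV$. Adding a constant, assume $h>0$. On the ball of radius $1/2$ put
\begin{equation}\label{e:psi}
\Psi(u)=e^{-1/|u|^2}h(u/|u|),\qquad f_\lambda=\Psi-\tfrac\lambda2|u|^2.
\end{equation}
The point $r\theta$, with $r>0$ and $\theta\in SV$, is critical if and only if $dh(\theta)=0$ and $2r^{-4}e^{-1/r^2}h(\theta)=\lambda$. The left side of the last equation has positive derivative in $r$. So there is no solution for $\lambda\le0$, and for small $\lambda>0$ there is exactly one on each critical ray. Its orbit is nondegenerate if that of $\theta$ is.
\end{proof}

\begin{remark}
These examples also occur as elliptic systems. With $\Psi$ as in (\ref{e:psi}), consider $-\Delta u+\nabla\Psi(u)=\lambda u$ for $u:\Omega\to V$, with Neumann conditions on a smooth bounded domain. Test with $u$ minus its mean. The Poincar\'e inequality shows that $u$ is constant when $|\lambda|$ and $\|u\|_\infty$ are small.
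\end{remark}

A smooth function $f(y,t)$ on $SV\times\R^n$ is \emph{quadratic at infinity} if $\nabla_t(f-q)$ is bounded for some nondegenerate quadratic form $q(t)$. The next lemma trades the trivial variables $t$ for nontrivial ones.

\begin{lemma}\label{l:destab}
Let $f$ be an invariant function on $SV\times\R^n$, quadratic at infinity, with $m$ critical orbits. Let $s:SV\to SW$ be a $G$-map. Then $S(V\oplus nW)$ carries a smooth invariant function with at most $m+n\Mo(W)$ critical orbits. It is Morse if $f$ is.
\end{lemma}

\begin{proof}
Write $f=q+p$, where we may assume $q=\sum\pm t_i^2$. Replace $p$ by $\zeta(|t|/R)p$. Its $t$-gradient is bounded uniformly in $R\ge1$, so for large $R$ the critical set does not change. Thus we may assume that $p$ has compact support.

On $S(V\oplus nW)$ consider $Q=\sum\pm|w_i|^2$, with the same signs as $q$. Its critical manifolds are $SV$, $S(n_+W)$ and $S(n_-W)$, where $n_++n_-=n$. They are nondegenerate. We resolve the last two into at most $n\Mo(W)$ orbits.

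Near $SV$ write points as $(\sqrt{1-|w|^2}\,y,w)$ with $y\in SV$. Put $t_i=\langle w_i,s(y)\rangle$ and $\eta_i=w_i-t_is(y)$. Then $Q=q(t)+Q(\eta)$. Add to $Q$ the invariant function
\[
\varepsilon^2\,\zeta\bigl(|\eta|/(R\varepsilon)\bigr)\,p(y,t/\varepsilon),
\]
where first $R$ is chosen large and then $\varepsilon$ small. Where $\zeta'\ne0$, the $\eta$-gradient of this term is $O(\varepsilon/R)$, while that of $Q$ is of order $R\varepsilon$. Hence all critical points near $SV$ have $\eta=0$. Near $\eta=0$ the function is $\varepsilon^2f(y,t/\varepsilon)+Q(\eta)$.
\end{proof}

The next two lemmas adapt Takens's fusion of critical points \cite{Ta}.

\begin{lemma}\label{l:smooth}
Let $\mathcal O$ be an orbit in a $G$-manifold and $\mathcal U$ an invariant neighbourhood of it. Let $f$ be a continuous invariant function on $\mathcal U$ which is smooth and has no critical point on $\mathcal U\setminus\mathcal O$. Then $f$ can be changed on a compact subset of $\mathcal U$ into a smooth invariant function with no critical point in $\mathcal U\setminus\mathcal O$.
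\end{lemma}

\begin{proof}
Assume $f(\mathcal O)=0$, and let $X=\nabla f/|\nabla f|^2$ for an invariant metric. Let $\mathcal U'\Subset\mathcal U$ be an invariant neighbourhood of $\mathcal O$. We construct a smooth invariant $\rho\ge0$ such that $\rho=0$ near $\mathcal O$, $\rho=1$ off $\mathcal U'$, and $f\,X\rho\ge0$.

Take a smooth invariant function $d$ which is $0$ near $\mathcal O$ and $1$ off $\mathcal U'$. Let $\eta>0$ be small. If $\frac14\le d(z)\le\frac34$ and $|f(z)|<\eta$, the flow line of $X$ through $z$ meets $f^{-1}(0)$ at a point $\pi z$ with $|d(\pi z)-d(z)|<\frac1{10}$. For such $z$ set $\sigma(z)=\vartheta(d(\pi z))$, where $\vartheta:\R\to[0,1]$ is smooth, equals $0$ below $0.4$ and equals $1$ above $0.6$. Extend $\sigma$ to $\{|f|<\eta\}$ by $0$ where $d<\frac14$ and by $1$ where $d>\frac34$. Then $\sigma$ is smooth and $X\sigma=0$. The function $\rho=1-(1-\sigma)\zeta(f^2/\eta^2)$ has the required properties, if $\zeta$ is nonincreasing on $[0,\infty)$ and vanishes beyond $1/2$.

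Apply this to a neighbourhood basis of $\mathcal O$, obtaining $\rho_1,\rho_2,\dots$. Choose $c_j>0$ with $\sum c_j=1$, decreasing so fast that $\rho=\sum c_j\rho_j$ and $\sum c_j\rho_jf$ converge in $C^\infty$. Then $\rho f$ is smooth, and $X(\rho f)=\rho+fX\rho>0$ off $\mathcal O$.
\end{proof}

Call two critical orbits \emph{equivalent} if they have the same critical value and are joined by a path along which the isotropy group is constant.

\begin{lemma}\label{l:fuse}
Let $f$ be an invariant Morse function on $SV\times\R^n$, $n\ge3$, quadratic at infinity, whose critical orbits form $m$ equivalence classes. Then $SV\times\R^{n+2}$ carries a smooth invariant function, quadratic at infinity, with at most $m$ critical orbits.
\end{lemma}

\begin{proof}
The strata of the orbit space are manifolds of dimension at least $3$, and each class lies in one component of a stratum. Choose pairwise disjoint smoothly embedded arcs in the strata, one through the orbits of each class. Lift such an arc to a smooth arc $\gamma(\tau)$ with constant isotropy group $H$. Let $\tau_1,\dots,\tau_l$ be the parameters of its critical points and $c$ their value.

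The function $f\circ\gamma-c$ vanishes to second order at each $\tau_j$. So it equals $-p(\tau)q(\tau)$, where $p=\prod(\tau-\tau_j)$ and $q$ is smooth and vanishes at every $\tau_j$. Let $\hat f=f+t_{n+1}t_{n+2}$ on $SV\times\R^{n+2}$. The arc $(\gamma,p,q)$ lies in the level $\hat f=c$ and meets all critical orbits of the class.

This arc has an invariant neighbourhood $G\times_H(\R\times N)$, with $N$ an $H$-module, in which it is $[0,1]\times0$. Choose a smooth function $\phi(\tau,|\xi|^2)$ on $\R\times N$ which equals $\tau$ outside a compact set, and for which $\partial_\tau\phi$ is zero on the arc and positive elsewhere. The map $(\tau,\xi)\mapsto(\phi,\xi)$ induces an equivariant map which collapses the $G$-translates of the arc to one orbit and is a diffeomorphism off them. The function $\hat f$ descends to a continuous function, to which Lemma~\ref{l:smooth} applies. Do this for each class, in disjoint neighbourhoods.
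\end{proof}

Our functions will be written with a Lagrange multiplier $\mu$ for the constraint $|v|=1$. The following lemma allows the multiplier to be perturbed over the nonzero points of a second module.

\begin{lemma}\label{l:lag}
Write $z=(x,t)\in W\oplus\R^n$. Let $h(v,z)$ and $w(z,\mu)$ be smooth invariant functions on $V\times(W\oplus\R^n)$ and $(W\oplus\R^n)\times\R$. Assume that $w$ has compact support in $\{x\ne0\}$, and that $\langle\nabla_zh,z\rangle>0$ for $|v|=1$ and $|z|$ large. Put
\begin{equation}\label{e:L}
\cL=\mu(|v|^2-1)+h(v,z)+w(z,\mu).
\end{equation}
Then $\{(v,x)\ne0\}\times\R^n\times\R$ can be identified equivariantly with $S(V\oplus W)\times\R^{n+2}$, and carries an invariant function $\cL'$ with these properties. It is quadratic at infinity. It equals $\cL$ near the critical set of $\cL$. Its remaining critical points form a nondegenerate manifold equivariantly diffeomorphic to $SW$.
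\end{lemma}

\begin{proof}
Choose $R$ so that for $|z|\ge R$ we have $w=0$ and the inequality for $h$ holds. A critical point with $|z|\ge R$ must have $|v|=1$, so there is none. Cut off $h$ in $R+1\le|z|\le R+2$, and add a nondecreasing function of $|z|$ which vanishes for $|z|\le R$ and is steep beyond $R+1$. Without changing the critical set we thus arrange that $h=K|z|^2$ for $|z|\ge R'$, for some $K>0$ and $R'>R$.

Let $\theta\ge0$ be smooth and convex, and zero exactly on $(-\infty,R'^2]$. For $u=(v,x)$ put
\[
\nu(u)=|v|^2+\theta(|x|^2)-1,\qquad
\cL'=\mu\nu+K|t|^2+\zeta(u)\bigl(h-K|t|^2+w\bigr).
\]
Here $\zeta$ is invariant, has compact support and values in $[0,1]$, and equals $1$ near the compact set $\{\nu\le\sup|\partial_\mu w|\}$.

Off this set $\partial_\mu\cL'>0$. Near it, $\cL'=\cL+\mu\theta(|x|^2)$. So the critical points of $\cL'$ with $|x|\le R'$ are those of $\cL$. For $|x|>R'$ we have $\cL'=\mu\nu+K|z|^2$, and the critical points are given by $t=0$, $\mu\theta'=-K$, $v=0$, $\theta=1$. They form a nondegenerate copy of $SW$. No critical point has $u=0$, because there $\partial_\mu\cL'=-1$.

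The convex hypersurface $\nu=0$ meets each ray once, transversally. Write $u=e^\sigma u_0$ with $\nu(u_0)=0$. Then $\nu/\sigma$ is smooth and positive, and we use $(u/|u|,\sigma,t,\mu')$ as coordinates, where $\mu'=\mu\nu/\sigma$. In these coordinates $\cL'-\sigma\mu'-K|t|^2$ has bounded gradient in $(\sigma,t,\mu')$.
\end{proof}

\section{Invariant functions with few critical orbits}\label{sec:few}

\subsection{A periodic potential}

\begin{lemma}\label{l:per}
There are smooth $1$-periodic functions $a,b,\alpha$, numbers $\tau,\delta_0>0$ and an integer $\ell$ with the following properties. For every nonzero Euclidean space $W$ and every unit vector $s\in W$, let
\[
\kappa_s(x,t)=|x|^2+a(t)e^{-|x|^2}-b(t)\langle x,s\rangle+\alpha(t),\qquad (x,t)\in W\times\R.
\]
\begin{enumerate}
\item[\rm (K1)] If $\operatorname{dist}(t,\Z)\le\tau$, then $a(t)=b(t)=0$ and $\alpha'(t)=-\delta_0$.
\item[\rm (K2)] The critical set of $\kappa_s$ in $0\le t\le1$ consists of $\ell$ nondegenerate spheres $\{|x|=r_j,\ t=t_j\}$. They do not depend on $s$, each $r_j$ is positive, and $b=0$ near each $t_j$.
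\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[0,1]$ into four consecutive intervals $I_1,\dots,I_4$. On them let $(a,b)$ run monotonically along the sides of the rectangle
\[
(0,0)\to(0,2)\to(2,2)\to(2,0)\to(0,0),
\]
and be constant near the ends of each interval. The equation $\nabla_x\kappa_s=0$ reads
\begin{equation}\label{e:slice}
2x\bigl(1-ae^{-|x|^2}\bigr)=bs.
\end{equation}
On $I_1\cup I_2\cup I_3$ let $r(t)\ge0$ be the largest root of $2r(1-ae^{-r^2})=b$. This root is simple, so $r$ is smooth. For $b>0$ it is the only positive root.

On $I_1\cup I_2$ the only solution of (\ref{e:slice}) is $x=rs$. This is clear on $I_1$. On $I_2$ a solution $x=-\varrho s$ with $\varrho>0$ would satisfy $\varrho(ae^{-\varrho^2}-1)=1$. That is impossible: the second factor would lie in $(0,1]$, which forces $\varrho^2<\log2<1$. On $I_3$ every solution has $\langle x,s\rangle\le r$, while $a'=0$ and $b'\le0$.

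Define a smooth periodic function $m$ by
\[
m=a'e^{-r^2}-b'r\quad\text{on }I_1\cup I_2\cup I_3,\qquad m=a'\quad\text{on }I_4.
\]
We have shown that $\partial_t\kappa_s\le m+\alpha'$ at all solutions of (\ref{e:slice}) over the first three intervals. There $m$ is the derivative of $r^2+ae^{-r^2}-br$, which goes from $0$ to $1+\log2$. Hence
\[
\int_0^1m\,dt=(1+\log2)-2<0.
\]
Choose a regular value $\delta_0\in(0,1-\log2)$ of the function $-a'(1-1/a)$ on $I_4\cap\{a>1\}$. Choose a smooth periodic $\delta>0$ with mean $1-\log2$ which equals $\delta_0$ on $I_4$ and near the integers. Then $\alpha'=-m-\delta$ defines a periodic function $\alpha$, and (K1) holds for small $\tau$.

Over the first three intervals $\partial_t\kappa_s\le-\delta<0$ at the solutions of (\ref{e:slice}). Over $I_4$ we have $b=0$, and the solutions are $x=0$ and, if $a>1$, the sphere $|x|^2=\log a$. At $x=0$ we find $\partial_t\kappa_s=-\delta_0$. On the sphere the radial second derivative is positive, and
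\[
\partial_t\kappa_s=-a'(1-1/a)-\delta_0.
\]
This function of $t$ has finitely many zeros. They are simple and lie in the interior of $I_4$. This proves (K2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

{\bf Step 1} ({\it The function}). Write $V=V_1\oplus\dots\oplus V_k$ with each $V_i$ irreducible. Extend the given map to a smooth equivariant map $s:V\to W$ with $|s|=1$ near $SV$. Let $L$ be a bound for $|\partial_t\kappa_s|$ on the solutions of (\ref{e:slice}) with $|s|=1$. Choose a smooth function $c$ such that
\[
c=0\text{ on }(-\infty,0],\qquad c''>0\text{ on }(0,\infty),\qquad c'(\tau)>L,\qquad \lim_{t\to\infty}c'(t)/t=\infty.
\]
Define
\[
h(v,x,t)=\kappa_{s(v)}(x,t)+c(-t)+\sum_{i=1}^kc(t-i)|v_i|^2.
\]
This function is invariant. For $|v|=1$ we have
\[
\langle\nabla_zh,z\rangle\ge2|x|^2+|t|\,c'(|t|-k)-{\rm const}\cdot(1+|x|)(1+|t|),
\]
which is positive for large $|z|$.

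Let $\Sigma$ be the union of the critical spheres of $\kappa_s$ with $0<t<k$. Take a smooth function $\rho$ of $(|x|,t)$ which equals $1$ near $\Sigma$. Let its support be a small neighbourhood of $\Sigma$, near which $x\ne0$, $b=0$ and $\operatorname{dist}(t,\Z)>\tau$. Take $\beta\in C_c^\infty(-1,1)$ with $\beta'(0)>1$, such that $\beta'=1$ has exactly two solutions $\mu_-,\mu_+$, both simple. For small $\varepsilon\in(0,c(\tau))$ put
\[
w=\varepsilon\,\rho(x,t)\,\beta(\mu/\varepsilon),
\]
and let $\cL$ be given by (\ref{e:L}).

\medskip\noindent
{\bf Step 2} ({\it Critical points with $(x,t)\in\supp\rho$ and $|\mu|\le\varepsilon$}). Here $\kappa_{s(v)}=\kappa$ does not depend on $v$. So $\nabla_v\cL=0$ reads
\begin{equation}\label{e:v}
\bigl(\mu+c(t-i)\bigr)v_i=0,\qquad i=1,\dots,k.
\end{equation}
If $i<t$, then $c(t-i)>\varepsilon$, and so $v_i=0$. If $i>t$, then $c(t-i)=c'(t-i)=0$. The equation $\nabla_z\cL=0$ therefore becomes $d\kappa+\varepsilon\beta(\mu/\varepsilon)\,d\rho=0$. For small $\varepsilon$ this forces $(x,t)\in\Sigma$.

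The remaining equation is $|v|^2-1+\beta'(\mu/\varepsilon)=0$. Since $\beta'(0)>1$, it gives $\mu\ne0$. Then $v=0$ by (\ref{e:v}), and $\mu=\varepsilon\mu_\pm$. We obtain the critical manifolds
\begin{equation}\label{e:A}
\{v=0,\ |x|=r_j,\ t=t_j+i,\ \mu=\varepsilon\mu_\pm\},\qquad 1\le j\le\ell,\quad 0\le i<k.
\end{equation}
Near them,
\[
\cL=\kappa(x,t)+\bigl[\varepsilon\beta(\mu/\varepsilon)-\mu\bigr]+\sum_l\bigl(\mu+c(t-l)\bigr)|v_l|^2.
\]
So they are nondegenerate copies of $SW$, and their critical values do not depend on $i$.

\medskip\noindent
{\bf Step 3} ({\it The other critical points}). Near any other critical point $w=0$. Hence $|v|=1$, and (\ref{e:slice}) holds with $s=s(v)$. Either $b=0$, or $x$ is parallel to $s(v)$ and thus orthogonal to the image of $ds(v)$. In both cases the $v$-derivative of $\kappa_{s(v)}$ vanishes. So (\ref{e:v}) holds again.

Suppose $\mu=0$. Then $t\le i$ whenever $v_i\ne0$. So $t\le k$, and $\partial_t\cL=\partial_t\kappa_s-c'(-t)$. For $t\le0$ this is negative, by (K1) and because $c'(\tau)>L$. Hence $t>0$ and $(x,t)\in\Sigma$, which is the case of Step 2.

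Thus $\mu\ne0$. Since $c$ is strictly increasing on $[0,\infty)$, exactly one $v_i$ is nonzero. For this $i$ we have $t>i$, $\mu=-c(t-i)$, and $\partial_t\kappa_s+c'(t-i)=0$. As $c'(\tau)>L$, it follows that $t-i<\tau$. By (K1), $x=0$ and $t-i=t_\ast$, where $t_\ast$ is the solution of $c'=\delta_0$. We obtain the critical manifolds
\begin{equation}\label{e:B}
\{v\in SV_i,\ x=0,\ t=t_\ast+i,\ \mu=-c(t_\ast)\},\qquad 1\le i\le k.
\end{equation}
They all have the value $\alpha(t_\ast)+c(t_\ast)$. They are nondegenerate. Indeed, the Hessian is $2I$ in $x$, and is $2(c(t-l)-c(t-i))I\ne0$ in $v_l$ for $l\ne i$. In the three variables $(|v_i|^2,\mu,t)$ its determinant is $-c''(t_\ast)\ne0$.

\medskip\noindent
{\bf Step 4} ({\it Counting}). Lemma~\ref{l:lag} gives a function on $S(V\oplus W)\times\R^3$, quadratic at infinity. Its critical manifolds are (\ref{e:A}), (\ref{e:B}) and one more copy of $SW$. Resolve them all with the same small coefficient. Use one minimal Morse function on $SW$ and one on each $SU$.

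Orbits in (\ref{e:A}) which differ only in $i$ are equivalent. If $\iota:V_i\to V_l$ is an equivariant isometry and $i\ne l$, the path $\cos\theta\,v+\sin\theta\,\iota v$ has constant isotropy group. So corresponding orbits in (\ref{e:B}) are equivalent too. The number of classes is thus at most
\[
(2\ell+1)\Mo(W)+\sum_U\Mo(U).
\]
Lemma~\ref{l:fuse} gives a function on $S(V\oplus W)\times\R^5$ with at most this many critical orbits. Finally apply Lemma~\ref{l:destab} to the map $S(V\oplus W)\to S(2W)$, the join of $s$ with the identity. This adds the module $10W$ and at most $10\Mo(W)$ orbits. The theorem follows with $C=2\ell+11$. \qed

\subsection{Maps to a fixed sphere}

Let $U$ be irreducible of dimension $d$, and let $\Gamma=G/\ker U$. Denote by $\Sym(U)$ the symmetric endomorphisms of $U$, with $\langle A,B\rangle=\tr AB$, and by $\Sym_0(U)$ the traceless ones. By irreducibility $\Sym_0(U)^G=0$. For $v=(v_1,\dots,v_k)\in kU$ put
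\begin{equation}\label{e:gram}
B(v)=\sum v_iv_i^{T}\in\Sym(U),\qquad Y_k=\{v: B(v)=I/d\}\subset S(kU).
\end{equation}
On $Y_k$ the vectors $v_i$ span $U$. Hence $B$ is a submersion there, and $\Gamma$ acts freely on the compact manifold $Y_k$.

\begin{lemma}\label{l:gram}
Suppose that some contractible $\Gamma$-space has a $\Gamma$-map to $SW'$, where $(W')^\Gamma=0$. Let $W=\Sym_0(U)\oplus W'$. Then $W^G=0$, and there is a $G$-map $S(kU)\to SW$ for every $k$. Such a module $W'$ exists whenever $\Gamma$ is not $p$-toral for any $p$.
\end{lemma}

\begin{proof}
A free $\Gamma$-complex maps equivariantly to every $\Gamma$-space whose underlying space is contractible. So there is a $\Gamma$-map $Y_k\to SW'$. Extend it to a $\Gamma$-map $e:S(kU)\to W'$. Then $(B-I/d,\,e)$ has no zero on $S(kU)$, and we normalize it.

For the last claim we use a theorem of Bartsch \cite[Theorem 2]{Ba1}, in the form stated in \cite[Theorem 3.2(b)]{MMS}. If $\Gamma$ is not $p$-toral, the unit sphere of some infinite-dimensional Hilbert representation maps equivariantly to such a sphere $SW'$. A Hilbert sphere is contractible.
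\end{proof}

\section{Invariant Morse functions with few critical orbits}\label{sec:morse}

A fixed point free action on a disc gives an invariant singularity which can be removed once the symmetry is forgotten.

\begin{lemma}\label{l:germ}
Let $G$ act smoothly and without fixed points on a closed disc $D$. Then there are a module $W'$ with $(W')^G=0$, a $G$-map $D\to SW'$, and a smooth invariant function $F$ on $W'$ whose only critical point is $0$, with the following property. For each small $\eta>0$ there is a smooth function $F_\eta$, not required to be invariant, which has no critical point, equals $F$ for $|y|\ge\eta$, and satisfies $|F_\eta-F|\le\eta$.
\end{lemma}

\begin{proof}
Take an equivariant embedding $(e_1,e_2):D\to W_1\oplus\R^m$ with $W_1^G=0$. Since there are no fixed points, $e_1$ has no zero. The normalization of $(1,|e_1|,e_2)\otimes e_1$ embeds $D$ in $SW'$, where $W'=(m+2)W_1$. An invariant tubular neighbourhood of $D$, with rounded corners, is a smooth closed ball $K$ of codimension zero in $SW'$. Choose a smooth invariant $g_1$ with regular value $0$ and $K=\{g_1\le0\}$. In polar coordinates put
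\[
F(r\theta)=e^{-1/r}g_1(\theta).
\]
This function is smooth, and $0$ is its only critical point.

By the disc theorem, an ambient isotopy carries $K$ to the hemisphere $\{\theta_1\le0\}$. Transport $g_1$ by it, and then interpolate linearly with $\theta_1$. This gives a smooth family $g_\sigma$, $0\le\sigma\le1$, from $g_0=\theta_1$ to $g_1$, each member having the regular value $0$.

For $\eta/2\le r\le\eta$ put $F_\eta=e^{-1/r}g_{\sigma(r)}(\theta)$. Here $\sigma(r)$ is $0$ near $\eta/2$ and $1$ near $\eta$, and $|\sigma'|\le4/\eta$. A critical point would satisfy $d_\theta g_\sigma=0$ and $g_\sigma=-r^2\sigma'\partial_\sigma g_\sigma=O(\eta)$. By compactness there is none for small $\eta$.

For $r\le\eta/2$ put $F_\eta=\varrho(r)\theta_1$, where $\varrho'>0$, $\varrho$ is linear near $0$ with $\varrho(0)=0$, and $\varrho=e^{-1/r}$ near $\eta/2$. This has no critical point either. Finally $|F_\eta-F|=O(e^{-1/\eta})$.
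\end{proof}

\begin{theorem}\label{t:morse}
Let $U$ be irreducible, and suppose that $G/\ker U$ acts smoothly on a closed disc without fixed points. Then there is a module $W$ with $W^G=0$ such that $\Mo(kU\oplus5W)$ is bounded in $k$.
\end{theorem}

\begin{proof}
{\bf Step 1} ({\it The function}). We may assume that $U$ is faithful. Take $W'$ and $F$ from Lemma~\ref{l:germ}. Let $W=\Sym_0(U)\oplus W'$, with points $x=(A_0,y)$. Choose smooth invariant functions $\zeta,\phi,\rho$ on $W$ such that
\begin{align*}
&\zeta=1,\ \phi=F(y)\quad\text{for }|x|\le3; &&\zeta=0,\ \phi=|x|^2\quad\text{for }|x|\ge4;\\
&\rho=1\quad\text{for }2\le|x|\le4; &&\rho=0\quad\text{for }|x|\le1\text{ and for }|x|\ge5.
\end{align*}
Choose $\beta\in C_c^\infty(\R)$ with $\beta'(0)=2$ and $\beta'\ge-1/d$, where $d=\dim U$. Put
\[
A=\zeta(x)A_0+\mu I,\qquad h=\zeta(x)\langle A_0,B(v)\rangle+\phi(x),\qquad w=\varepsilon\rho(x)\tr\beta(A/\varepsilon).
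\]
These satisfy the assumptions of Lemma~\ref{l:lag} with $V=kU$ and $n=0$. Since $\tr B(v)=|v|^2$,
\[
\cL=\langle A,B(v)\rangle+\Phi(x,\mu),\qquad \Phi=\phi-\mu+w.
\]
The function $\Phi$ does not depend on $k$, and neither will the choice of $\varepsilon$.

\medskip\noindent
{\bf Step 2} ({\it The critical set}). At a critical point $Av_i=0$ for all $i$. Hence $AB=BA=0$, where $B=B(v)$. For $|x|<3$ we may use $(A,y)$ as coordinates in place of $(x,\mu)$, and then
\begin{equation}\label{e:loc}
\cL=\langle A,B-I/d\rangle+F(y)+\varepsilon\rho\tr\beta(A/\varepsilon).
\end{equation}
We distinguish four regions.

If $|x|<1$, the equations give $B=I/d$, $A=0$ and $y=0$. So the critical set here is $Y_k\times\{0\}$.

If $1\le|x|\le2$, they give
\[
\nabla F(y)=O(\varepsilon),\qquad B-I/d+\rho\,\beta'(A/\varepsilon)=O(\varepsilon).
\]
For small $\varepsilon$ the first relation implies $|y|\le\frac12$, so $|A|\ge|A_0|\ge\frac12$. Let $e$ be a unit eigenvector of $A$ whose eigenvalue has modulus at least $1/(2\sqrt d)$. Then $Be=0$ and $\beta'(A/\varepsilon)e=0$. Applied to $e$, the second relation gives $1/d=O(\varepsilon)$. So there is no critical point.

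If $|x|\ge4$, then $\nabla_x\cL=2x+O(\varepsilon)\ne0$.

If $2\le|x|\le4$ and $\det A=0$, then
\[
\partial_\mu\cL=|v|^2-1+\tr\beta'(A/\varepsilon)\ge-1+2-\frac{d-1}{d}>0.
\]

Thus all critical points outside $Y_k\times\{0\}$ lie over the open set $\mathcal U=\{2<|x|<4,\ \det A\ne0\}$. Over $\mathcal U$ they are given by $v=0$ and $d\Phi=0$, and they form a compact set. Perturb $w$ invariantly, with compact support in $\mathcal U$, so that $\Phi$ is Morse on $\mathcal U$. Since $A$ is invertible there, we obtain $m_0$ nondegenerate critical orbits of $\cL$, with $m_0$ independent of $k$.

\medskip\noindent
{\bf Step 3} ({\it Removal of $Y_k$}). Near $Y_k\times\{0\}$ we have $\cL=P(v,A)+F(y)$, where $P=\langle A,B(v)-I/d\rangle$. Since $B$ is a submersion, $Y_k\times\{0\}$ is a nondegenerate critical manifold of $P$. Resolve it, cutting off the small perturbation in $y$ where $dF\ne0$. We are left with finitely many critical orbits, and all of them are free.

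On a slice at such an orbit the function is $Q(\xi)+F(y)$ plus a constant, with $Q$ a nondegenerate quadratic form. Replace it by
\[
Q(\xi)+F(y)+\zeta(\xi)\bigl(F_\eta(y)-F(y)\bigr),
\]
plus the same constant. For small $\eta$ the $\xi$-derivative vanishes only at $\xi=0$, and there the $y$-derivative is $dF_\eta\ne0$. As the orbit is free, the new function extends invariantly from the slice. This removes all these orbits.

\medskip\noindent
{\bf Step 4} ({\it Counting}). The changes in Step 3 take place arbitrarily near the critical set of $\cL$, so they can be made in the function $\cL'$ of Lemma~\ref{l:lag}. Resolve the additional copy of $SW$. We get a Morse function on $S(kU\oplus W)\times\R^2$, quadratic at infinity, with $m_0+\Mo(W)$ critical orbits. Lemma~\ref{l:gram} provides a $G$-map $S(kU\oplus W)\to S(2W)$. Lemma~\ref{l:destab} now gives $\Mo(kU\oplus5W)\le m_0+5\Mo(W)$.
\end{proof}

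\section{Bifurcation theorems of Fadell--Rabinowitz type}\label{sec:lower}

\subsection{Lower bounds}

Assume Hypothesis~\ref{hyp}, with $n^\pm$ finite. We use the equivariant Conley index \cite{Fl,Ba2,Ge}. By (F2), $\mathcal B$ is an isolating neighbourhood for the flow of $-\nabla f_\lambda$ for all small $\lambda$. Its index $Z$ is a pointed $G$-homotopy type independent of $\lambda$. Choose small $\lambda_-<0<\lambda_+$ with exactly $n^-$ and $n^+$ nonzero critical orbits. The origin is an attractor at $\lambda_-$ and a repeller at $\lambda_+$. The two Morse decompositions give two filtrations of $Z$ by $G$-cofibrations:
\begin{enumerate}
\item[$(Z_-)$] the first term is $S^0$, and it is followed by $n^-$ successive quotients;
\item[$(Z_+)$] there are $n^+$ successive quotients, followed by a last quotient $S^V$.
\end{enumerate}
Each of these $n^-+n^+$ quotients is the index $N/N^-$ of a nonzero critical orbit, with $N$ as close to the orbit as we wish. We call them the \emph{pieces}. For a nondegenerate orbit $G/J$ the piece is $G_+\wedge_JS^{L}$, where the $J$-module $L\subset V$ is the negative space of the Hessian.

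For a module $E$, let $a_E:S^0\to S^E$ be the inclusion of $\{0,\infty\}$.

\begin{lemma}\label{l:euler}
Let $V$ be contained in a multiple of $E$, and let $n\ge\FR(V)$. After finitely many ordinary suspensions, $a_{nE}$ factors through $a_V$ up to $G$-homotopy.
\end{lemma}

\begin{proof}
Take a family with $n^-+n^+\le n$. The filtrations give pointed $G$-maps $S^0\to Z\to S^V$. The pieces have no fixed point other than the base point, so both maps are homology isomorphisms on $G$-fixed sets. Since $(S^V)^G=\{0,\infty\}$, the composite is $a_V$.

Near each nonzero orbit some equivariant linear map $V\to E$ has no zero. This gives a $G$-map $s:N\to SE$. The homotopy $z\mapsto z\wedge\sigma s(z)$, $0\le\sigma\le\infty$, shows that $X\wedge a_E$ is null for each piece $X$.

Invert the ordinary suspension. The fibre $R$ of $a_V$ is then an iterated extension of $n^-+n^+$ shifted pieces. By induction along the cofibre sequences, $R\wedge a_{nE}$ is null. The composite $R\to S^0\to S^{nE}$ factors through $R\wedge a_{nE}$, so it is null too. Hence $a_{nE}$ extends over the cofibre $S^V$.
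\end{proof}

\begin{theorem}\label{t:lower}
Let $E^G=0$, and let $V_k$ be submodules of multiples of $E$ with $\dim V_k\to\infty$.
\begin{enumerate}
\item[\rm (I)] If $G$ is $p$-toral, then $\FR(V_k)\to\infty$.
\item[\rm (II)] If $G_0$ is a torus and $G$ has subgroups $P,H$ as in {\rm (\ref{e:oliver})}, then $\FRn(V_k)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1} ({\it Finite approximations of $H$}). In case (I) take $P=H=G$. Write $T=G_0$. Enlarging $P$, assume that $|H/P|$ is prime to $p$. There is a finite subgroup $K$ with $KT=H$ \cite[Lemme 5.11]{BS}. Let $T_r$ be the $p^r$-torsion subgroup of $T$, and put $K_r=KT_r$. A Sylow $p$-subgroup $P_r$ of $K_r\cap P$ contains $T_r$ and maps onto $P/T$. By the Frattini argument its normalizer in $K_r$ maps onto $H/P$. So the normalizer contains an element $c_r$ of order prime to $p$ which maps to a generator. Put $H_r=P_r\rtimes\langle c_r\rangle$.

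We have $H_rT=H$, and $\bigcup T_r$ is dense in $T$. Therefore, for each finite $G$-complex $X$,
\begin{equation}\label{e:approx}
X^{H_r}=X^H\quad\text{for all large }r.
\end{equation}
We shall apply Proposition~\ref{p:app} of the appendix to the finite group $H_r$.

\medskip\noindent
{\bf Step 2} ({\it Proof of {\rm (I)}}). Otherwise, along a subsequence, $\FR(V_k)\le n$. By Lemma~\ref{l:euler}, $a_{nE}$ has stable factorizations $S^0\to S^{V_k}\to S^{nE}$. For large $r$ we have $E^{P_r}=0$. The composite then induces an isomorphism $\F_p\to\F_p$ in the theory $\mathbb E_\ast$. But the sequence $(S^{V_k})$ is negligible, so its $\mathbb E_\ast$ vanishes. This is a contradiction.

\medskip\noindent
{\bf Step 3} ({\it Proof of {\rm (II)}}). Otherwise, along a subsequence, there are nondegenerate families on $V_k$ with $n^-$ and $n^+$ independent of $k$. Let $Z_k$ be their indices and $X_{j,k}=G_+\wedge_{J_{j,k}}S^{L_{j,k}}$ their pieces.

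Every isotropy group of a multiple of $E$ already occurs in $(\dim E)E$. So there are finitely many orbit types, and we may assume that $J_{j,k}=J_j$ does not depend on $k$. The multiples of $E$ contain only finitely many isomorphism types of $J_j$-modules of each dimension. Passing to a further subsequence, for each $j$ either $\dim L_{j,k}\to\infty$, or $X_{j,k}=X_j$ does not depend on $k$. In the first case the sequence $(X_{j,k})$ is negligible. Let $\Lambda_-$ and $\Lambda_+$ be the sets of indices of the second kind in the two filtrations.

Choose $r$ so that (\ref{e:approx}) holds for all these $X_j$. Compute the additive invariant $\chi_\infty$ of the sequence $(Z_k)$ from $(Z_-)$ and from $(Z_+)$. Since $(S^{V_k})$ is negligible, we find
\begin{equation}\label{e:chi}
1+\sum_{j\in\Lambda_-}\tilde\chi(X_j^H)=\sum_{j\in\Lambda_+}\tilde\chi(X_j^H),
\end{equation}
where $\tilde\chi$ is the reduced Euler characteristic. The $q$-group $G/H$ acts on $X_j^H$. It fixes only the base point, because $J_j\ne G$. Hence $q$ divides every $\tilde\chi(X_j^H)$, which contradicts (\ref{e:chi}).
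\end{proof}

When $P$ is trivial, ordinary homology suffices and gives a linear bound.

\begin{proposition}\label{p:linear}
Let $G$ be finite, with a cyclic normal subgroup $H$ of prime power index. Then $\FRn(V)\ge\dim V-1$ for every $V\ne0$ with $V^G=0$.
\end{proposition}

\begin{proof}
Otherwise some integer $i$ with $0<i<\dim V$ is not the Morse index of any of the $n^-+n^+$ orbits. All terms and quotients of $(Z_\pm)$ then have zero rational homology in degree $i$. So the Lefschetz number of a generator of $H$ on reduced homology in degrees below $i$ is additive along both filtrations. It equals $\tilde\chi(X^H)$ for a piece $X$ of index less than $i$. It vanishes for the other pieces and for $S^V$. This gives (\ref{e:chi}) and the same contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and \ref{t:dich}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (c). Restrict a family on $V_0\oplus kU$ to the fixed space of $\ker U$. The restriction satisfies Hypothesis~\ref{hyp} for the group $\Gamma$. Its critical orbits are critical orbits of the original family, and nondegeneracy is inherited. So (a) follows from Theorem~\ref{t:lower}, together with Oliver's description (\ref{e:oliver}) in case (II). By Lemma~\ref{l:real}, (a) implies (b).

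Suppose that (c) fails. In case (I), Lemma~\ref{l:gram} and Theorem~\ref{t:upper} give a module $W$ with $W^G=0$ such that
\[
\Cr(kU\oplus11W)\le C\Mo(W)+\Mo(U)\quad\text{for all }k.
\]
In case (II) we use Theorem~\ref{t:morse}. In both cases Lemma~\ref{l:real} bounds the bifurcation numbers as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
{\bf Step 1} ({\it A map exists}). Suppose there is a $G$-map $S((j+1)U)\to S(jU)$. Taking joins with identity maps and composing, we get $G$-maps $S(kU)\to S(jU)$ for all $k$. By Theorem~\ref{t:upper}, $\Cr((k+11j)U)$ is bounded. This is alternative (ii).

\medskip\noindent
{\bf Step 2} ({\it No map exists}). The upper bounds in (i) follow from (\ref{e:sub}) and Lemma~\ref{l:real}. Suppose that $\FR(kU)\le k-1$. Put $l=k+3$ and $W=(l-1)U$. Apply Lemma~\ref{l:euler} and smash with $S^{3U}$. After $m$ ordinary suspensions, $a_W$ factors through $a_{lU}$. Hence the composite $S(lU)_+\to S^0\to S^W$ becomes null. A null-homotopy is a $G$-map from $S(lU)$ to the space $\mathcal P$ of paths from $0$ to $\infty$ in $\Omega^m\Sigma^mS^W$.

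The meridians define a $G$-map $SW\to\mathcal P$. Let $J$ be a subgroup with $u=\dim U^J>0$, and put $e=(l-1)u$. On $J$-fixed sets this map is, up to homotopy, the suspension map $S^{e-1}\to\Omega^{m+1}S^{e+m}$. By Freudenthal's theorem it is $(2e-3)$-connected. The cells $G/J\times D^i$ of $S(lU)$ have $i\le lu-1\le2e-3$. So $S(lU)\to\mathcal P$ lifts cell by cell, up to homotopy, to a $G$-map $S(lU)\to S((l-1)U)$. This is a contradiction.

\medskip\noindent
{\bf Step 3} ({\it Finite groups}). Let $G$ be solvable. Take a minimal subgroup $H$ with $U^H=0$, and a normal subgroup $K$ of prime index in $H$. Then $U^K\ne0$, and $H/K$ acts freely on $S(U^K)$. The Borsuk--Ulam theorem for $H/K$ excludes the maps in (ii).

Let $G$ be nonsolvable, and let $R\ne1$ be the last term of its derived series. Let $U$ be the orthogonal complement of $\R[G]^R$ in $\R[G]$. As $R$ is perfect, none of its nontrivial quotients is a $p$-group. Apply Lemma~\ref{l:gram} to the irreducible summands of $U|_R$ and take joins. We obtain $R$-maps $s:S(kU)\to SW$, where $W^R=0$ and $W$ does not depend on $k$. Then $v\mapsto(s(gv))_{g\in G}$ is a $G$-map without zeros into the module coinduced from $W$. Since $R$ is normal, that module has no $R$-fixed vector, so it embeds in some $jU$. Taking $k=j+1$ gives (ii).
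\end{proof}

\subsection{Comparison with previous work}

The estimates of \cite{FR1,FR2,BC,Ba2,Lu}, and the recent ones for tori in \cite{BBM}, are lower bounds by an index or a cup-length. The counterexamples in \cite{Ba1} concern the existence of equivariant maps. We know of no earlier upper bound for the number of critical orbits of the kind in Theorems~\ref{t:upper} and \ref{t:morse}.

The implication (c)$\Rightarrow$(b) in Theorem~\ref{t:main}(I) is due in substance to Bartsch, Clapp and Puppe \cite{BCP}, who brought the Segal conjecture into this subject. Theorem~\ref{t:lower}(I) is its version for bifurcation. The condition in Theorem~\ref{t:dich}(i) is essentially Bartsch's admissibility, and its sufficiency for multiplicity and its relation to solvability go back to his work \cite{Ba2}. What is new in these two theorems is the necessity.

Theorem~\ref{t:lower}(II) cannot come from any category, genus or length which also counts degenerate orbits. For example, it applies to $\Z_6$, for which all such invariants stay bounded along a suitable sequence, by Theorem~\ref{t:main}(I). Its last step is the classical Euler characteristic argument behind (\ref{e:oliver}); see \cite{Ol1}.

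Among the constructions, the periodic potential was suggested by the mapping telescope of Conner and Floyd \cite{CF} and by the Eilenberg swindle. The perturbation of the multiplier is analogous to pushing an interior critical point to the boundary, where it splits in two \cite{BNR}.

Two questions are not answered here. Theorem~\ref{t:lower} gives no rate of growth. Our upper bounds require reducible kernels, so they do not apply to a single space of spherical harmonics.

\appendix

\section{Appendix: A homology theory for sequences of spaces}\label{app}

Let $H=P\rtimes C$ be a finite group, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. We use Carlsson's solution of the Segal conjecture \cite{Ca,AHJM} in the following form:
\begin{quote}
For every finite $P$-spectrum $Y$, the map $Y\to F(EP_+,Y)$ becomes an equivalence after smashing with the mod $p$ Moore spectrum $S/p$.
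\end{quote}

Let $X=(X_k)$ be a sequence of well-pointed $H$-spaces. Call it \emph{tame} if, for each $i$, the dimension of $\tilde H_i(X_k;\F_p)$ is bounded in $k$. Call a tame sequence \emph{negligible} if, for each $i$, these groups vanish for all large $k$. An extension of tame sequences is tame.

\begin{proposition}\label{p:app}
To each tame sequence $X$ one can assign graded abelian groups $\mathbb E_\ast(X)$ with an action of $C$. They are natural for sequences of stable $H$-maps, and have the following properties.
\begin{enumerate}
\item[\rm (i)] Sequences of cofibre sequences give long exact sequences.
\item[\rm (ii)] $\mathbb E_\ast(X)=0$ if $X$ is negligible.
\item[\rm (iii)] $\mathbb E_\ast(X)=\tilde H_\ast(X^P;\F_p)$ if all $X_k$ equal one finite $H$-complex $X$.
\end{enumerate}
On the sequences built by finitely many extensions from those in {\rm (ii)} and {\rm (iii)} there is an additive homotopy invariant $\chi_\infty$. It equals $0$ in case {\rm (ii)} and $\tilde\chi(X^H)$ in case {\rm (iii)}.
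\end{proposition}

\begin{proof}
Fix a nonprincipal ultrafilter $\omega$ on the indices $k$, and a model of $EH$ with finite skeleta $EH^{(n)}$. Let $L$ be the orthogonal complement of $\R[H]^P$ in $\R[H]$. Thus $L^P=0$, and $L^Q\ne0$ for every proper subgroup $Q$ of $P$. Write the Eilenberg--Mac\,Lane spectrum $H\Z$ as the union of finite spectra $F_m$, and give them the trivial action. Put $T_m=S^{mL}\wedge F_m\wedge S/p$. Define
\[
\mathbb E_i(X)=\varinjlim_m\ \varprojlim_n\ \prod\nolimits_\omega\bigl[\Sigma^iEH^{(n)}_+,\ X_k\wedge T_m\bigr]^P.
\]
Here $[\,\cdot\,,\cdot\,]^P$ denotes stable $P$-homotopy classes, and $\prod_\omega$ is the ultraproduct over $k$. The group $C=H/P$ acts on all terms.

Fix $i$, $m$ and $n$. Since $EH^{(n)}$ is a finite free complex, the group in brackets is built from subquotients of finitely many nonequivariant stable homotopy groups of $X_k\wedge T_m$. The spectrum $T_m$ is bounded below, and its homotopy groups are finite $p$-groups. By the Atiyah--Hirzebruch spectral sequence, the group in brackets is therefore a finite $p$-group whose order is bounded in $k$. If $X$ is negligible, it is zero for large $k$. This proves (ii). It also shows that the ultraproducts are finite. Ultraproducts, inverse limits of finite groups and direct limits all preserve exactness. This proves (i).

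For a constant sequence the ultraproduct changes nothing. The inverse limit is then $[\Sigma^iEP_+,X\wedge T_m]^P$, because $\lim^1$ of a tower of finite groups vanishes. By the Segal conjecture this group is $\pi_i^P(X\wedge T_m)$. By the choice of $L$, the direct limit is $\pi_i$ of the geometric $P$-fixed points of $X\wedge H\Z\wedge S/p$. That is $\tilde H_i(X^P;\F_p)$, which proves (iii).

For the sequences in the last assertion, $\mathbb E_\ast(X)$ is a finite graded $p$-group with an action of $C$. Evaluate the Brauer characters of its composition factors at a generator of $C$, and let $\chi_\infty(X)$ be their alternating sum over the degrees. This is additive by (i). In case (iii) it may be computed on the cellular chains of $X^P$. These are permutation modules, so the result is $\tilde\chi(X^H)$.
\end{proof}

\end{document}
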